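\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\parskip=\medskipamount
\allowdisplaybreaks
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Nonlinear realisations and off-shell supersymmetry\\[1mm] for Chern-Simons-like gravity}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an $\cN=1$ locally supersymmetric extension of every Chern-Simons-like theory of three-dimensional gravity that has a regular anti-de Sitter or Minkowski vacuum. Regularity holds, for instance, whenever all massive gravitons have positive Fierz-Pauli mass squared. The action is given in closed form, to all orders in the fermions, and has two local supersymmetries. The first shifts a Goldstino. The second does not act on the Goldstino, closes off shell, and is unbroken in the vacuum. We show that the bosonic sector is the original nonlinear theory together with auxiliary fields, and that the only fermions propagating in the vacuum are spin-3/2 partners of the massive gravitons. Topologically massive supergravity is the simplest case. The construction also gives a superspace action for minimal massive supergravity, and supersymmetric extensions of zwei-dreibein, exotic massive and Hietarinta/Maxwell gravity.
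\end{abstract}

\section{Introduction}

In the approach of Volkov and Soroka \cite{VS}, the gauge fields of the super-Poincar\'e group are combined with Goldstone fields into one-forms that are inert under local translations and supersymmetry. Any Lorentz-invariant functional of these forms is locally supersymmetric, but the supersymmetry is in general spontaneously broken. Kuzenko observed that unbroken supergravity corresponds to those special functionals which have a second local supersymmetry \cite{K}. In three dimensions (3D), Kuzenko and Stirling \cite{KS} established this property for cosmological topologically massive supergravity \cite{DK,Deser}. Their second supersymmetry is an on-shell one and has to be adjusted to the model. They suggested looking for generalisations to other massive theories, among them the Hietarinta/Maxwell gravity of \cite{CDS}.

Topologically massive gravity (TMG) \cite{DJT} is the simplest massive member of the family of Chern-Simons-like theories \cite{HRTZ,CSlike}. The family also contains new and general massive gravity \cite{NMG} and their extensions \cite{ABM}, minimal massive gravity (MMG) \cite{MMG}, the model of \cite{CDS}, zwei-dreibein gravity \cite{ZDG}, exotic massive gravity \cite{EMG}, and the higher ``third-way'' models \cite{DGRS2,CDHR}. Several of these theories have no local action in terms of one metric. They therefore cannot be supersymmetrised by combining supersymmetric curvature invariants.

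In this paper we extend the result of \cite{KS} to the whole family, with any number of fields. The only assumption is that the theory has an anti-de Sitter (AdS) or Minkowski vacuum obeying the algebraic condition \eqref{regular}. The action is given by a single formula, eq.~\eqref{action}, and its second supersymmetry closes off shell.

Let us describe what was known before. Stirling \cite{Stirling} extended \cite{KS} to pure $(p,q)$ supergravity and to the $\cN$-extended Lorentz Chern-Simons action. Off-shell $\cN=1$ supergravities with curvature-squared terms were constructed in \cite{ABRHST,BHRST,KNT}. The work closest to ours is that of Deger, Geiller, Rosseel and Samtleben \cite{DGRS1,DGRS2}, who supersymmetrised MMG on shell, up to and including quartic order in the fermions. To our knowledge this has remained the only supersymmetric third-way gravity model (see also the review \cite{OPS}). A superspace formulation, supersymmetric matter couplings and the supersymmetrisation of the higher-order models were all posed as problems in \cite{DGRS1}, and we provide them here. Supersymmetric multi-metric actions of a different type, built from several supervielbeins, were proposed in \cite{DFG}. Free massive supermultiplets in AdS$_3$ are described in \cite{BSZ}, and a perturbative approach to supersymmetric bigravity in four dimensions is pursued in \cite{Zinoviev}.

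We borrow two tools. The Goldstone fields are introduced as in \cite{K,KS}, and the torsionful Lorentz connection is treated as part of a Yang-Mills multiplet as in \cite{GGRS,ABRHST}. The new ingredients are the Lagrangian \eqref{Lag} and the exact identity \eqref{bosonic} for its bosonic sector.

Section \ref{s2} recalls the Volkov-Soroka one-forms and sets up the algebraic data of a Chern-Simons-like theory. In section \ref{s3} we present the action, state its properties and prove them. Section \ref{s4} is devoted to examples. Our conventions and the basic component reductions are collected in two appendices.

\section{Volkov-Soroka forms and Chern-Simons-like gravity}\label{s2}

\subsection{Composite one-forms}

Let $e^a$, $\psi^\alpha$ and $\Omega^a$ be the gauge fields of the 3D $\cN=1$ super-Poincar\'e group, and let $X^a$ and $\Theta^\alpha$ be the Goldstone fields for translations and supersymmetry. Following \cite{KS}, define
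\begin{equation}\label{comp}
\Psi^\alpha=\psi^\alpha+\cD\Theta^\alpha~,\qquad
E^{\alpha\beta}=e^{\alpha\beta}+\cD X^{\alpha\beta}+2\ri\,(\cD\Theta+2\psi)^{(\alpha}\Theta^{\beta)}~,
\end{equation}
where $\cD$ is the covariant derivative with connection $\Omega$. As shown in section 2 of \cite{KS}, the forms $E$, $\Psi$ and $\Omega$ are invariant under local translations and under the \emph{first} local supersymmetry, which shifts $\Theta$ by an arbitrary spinor. These two symmetries allow one to reach the unitary gauge
\begin{equation}\label{unitary}
X^a=0~,\qquad\Theta^\alpha=0~.
\end{equation}
We work in this gauge everywhere except in subsection \ref{s33}.

\subsection{Chern-Simons-like theories and their vacua}

A Chern-Simons-like theory \cite{HRTZ,CSlike} describes a Lorentz-vector one-form $a$ with values in a finite-dimensional real ``flavour'' space $V$. Its Lagrangian three-form is
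\begin{equation}\label{L}
L(a)=\tfrac12 g_{rs}\,a^r\cdot\rd a^s+\tfrac16 f_{rst}\,a^r\cdot(a^s\times a^t)~,
\end{equation}
where $g$ and $f$ are constant and symmetric, and $g$ is nondegenerate. Local Lorentz transformations act as $\delta a=u\,\rd\lambda+a\times\lambda$ for a fixed $u\in V$. They leave the action invariant when
\begin{equation}\label{unit}
f(u,x,y)=g(x,y)~,
\end{equation}
which we always assume. Define a product on $V$ by
\begin{equation}
g(xy,z)=f(x,y,z)~.
\end{equation}
It is commutative and has unit $u$, but it need not be associative. In terms of it the field equation is $\rd a+\frac12a\times a=0$.

Throughout, $\omega$ is the torsion-free connection of a dreibein $e$, with covariant derivative $D$ and curvature two-form $R$. By a \emph{vacuum} we mean a solution
\begin{equation}\label{vac}
a=u\,\omega+v\,e~,\qquad R=-\tfrac12m^2\,e\times e~,
\end{equation}
where $v\in V$ is linearly independent of $u$ and $m$ is real. This is AdS space of radius $1/|m|$, or Minkowski space if $m=0$. The field equation reduces to
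\begin{equation}
v^2=m^2u~.
\end{equation}
We fix one of the two signs of $m$. The mass operator $\cM x:=vx$ is symmetric with respect to $g$, and $\cM^2-m^2$ annihilates $u$ and $v$. We call the vacuum \emph{regular} if
\begin{equation}\label{regular}
\ker\big[\cM(\cM^2-m^2)\big]=\mathrm{span}(u,v)~.
\end{equation}

Choose any linear form $\ell$ on $V$ with $\ell(u)=0$ and $\ell(v)=1$. It selects the field $e=\ell(a)$, assumed invertible, that will belong to the supergravity multiplet. Set
\begin{equation}
U=\ker\ell~,\qquad U_0=\{x\in U:\ \ell(vx)=0\}~,
\end{equation}
so that $V=\mathrm{span}(u,v)\oplus U_0$ and $U=\mathbb Ru\oplus U_0$. An operator $\cM_0$ on $U_0$ is defined by
\begin{equation}\label{M0}
\cM x=\cM_0x+\ell(\cM^2x)\,u~,\qquad x\in U_0~.
\end{equation}
It represents the action of $\cM$ on $V/\mathrm{span}(u,v)$. Each of its eigenvalues $\mu$ corresponds to a massive graviton with Fierz-Pauli mass squared $\mu^2-m^2$, see \eqref{spec}. By passing to the quotient one sees that \eqref{regular} holds whenever
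\begin{equation}\label{suff}
\mu\neq0,\pm m\qquad\text{for all eigenvalues $\mu$ of $\cM_0$}~.
\end{equation}
In particular, it holds if all the Fierz-Pauli masses squared are positive.

We will make constant use of the vectors
\begin{equation}
n=v-mu~,\qquad\bar n=v+mu~,\qquad n\bar n=0~.
\end{equation}
Multiplications by $n$, $\bar n$ and $v$ commute with each other, since they are polynomials in $\cM$.

For a regular vacuum, the two symmetric forms
\begin{subequations}\label{forms}
\begin{align}
G_0(x,y)&=g(nx,y)\,, && x,y\in U~,\\
Q_0(x,y)&=f(nx,\bar ny,v)=g\big(x,\cM(\cM^2-m^2)y\big)\,, && x,y\in U_0~,
\end{align}
\end{subequations}
are nondegenerate. To see this, extend them to $V$. The radical of the first is $\ker(\cM-m)$. By \eqref{regular} it lies in $\mathrm{span}(u,v)$ and hence equals $\mathbb R\bar n$, which is complementary to $U$. The radical of the second is the left-hand side of \eqref{regular}. Thus $Q_0$ is nondegenerate on $U_0$ if and only if the vacuum is regular.

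\section{Off-shell second supersymmetry}\label{s3}

\subsection{Superspace ingredients}\label{s31}

We use the standard off-shell formulation of $\cN=1$ supergravity \cite{GGRS,KLT,KT}. Our covariant derivatives are those of section 4.1 of \cite{KT} with $\lambda=-1$, and $s=2\mathcal S$ in the notation of that paper. They obey
\begin{equation}\label{alg}
\{\nabla_\alpha,\nabla_\beta\}=2\ri\nabla_{\alpha\beta}~,\qquad
[\nabla_a,\nabla_\beta]=s\,(\gamma_a)_\beta{}^\gamma\nabla_\gamma+\dots~,
\end{equation}
where the dots stand for a Lorentz curvature linear in $\nabla_\alpha s$ and in a symmetric spinor $C_{\alpha\beta\gamma}$. The superfields $s$ and $C_{\alpha\beta\gamma}$ determine all torsions and curvatures. The component fields are $e^a$, $\psi^\alpha$ and $s$.

A superfield and its lowest component are denoted by the same letter, and for a scalar superfield we put $\Phi_F=\frac\ri2\nabla^\alpha\nabla_\alpha\Phi$. The sign $\doteq$ means equality when all fermionic component fields vanish. Boundary terms are ignored. We need three known facts.
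\begin{itemize}
\item The Lorentz connection $\bOm$ contained in $\nabla_A$ satisfies \cite{KT}
\begin{equation}\label{geom}
\bOm\doteq\omega+s\,e~,\qquad s_F\doteq\tfrac12(r-3s^2)~,\qquad\text{where}\quad e\cdot R=r\,\vol~.
\end{equation}
The traceless Ricci tensor is a nonzero multiple of $\nabla_{(\alpha}C_{\beta\gamma\delta)}$, and $\nabla_\alpha C_{\beta\gamma\delta}$ is totally symmetric when $s$ is constant.

\item The superspace integral $I[\cL]$ of a real scalar superfield is locally supersymmetric. By eq.~(2.21) of \cite{KT}, it can be normalised so that
\begin{equation}\label{dens}
I[\cL]\doteq\int(\cL_F+2s\cL)\,\vol~.
\end{equation}

\item A Yang-Mills multiplet is a superconnection $\Gamma_A$ whose field strength obeys $\mathcal F_{\alpha\beta}=0$. This constraint expresses $\Gamma_a$ in terms of the unconstrained $\Gamma_\alpha$. There is a Chern-Simons action $I_\CS[\Gamma]$ which is invariant under the supergravity and Yang-Mills gauge groups \cite{GGRS,ABRHST,KN}. For gauge group $\mathsf{SL}(2,\mathbb R)$ it can be normalised so that
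\begin{equation}\label{CS}
I_\CS[\Gamma]\doteq\int L_\CS(\Gamma)~,\qquad L_\CS(A)=\tfrac12A\cdot\rd A+\tfrac16A\cdot(A\times A)~.
\end{equation}
\end{itemize}
By the first relation in \eqref{alg}, $\bOm$ is itself a Yang-Mills multiplet.

\subsection{The action}

Fix a theory \eqref{L} and a regular vacuum. We couple supergravity to two unconstrained superfields:
\begin{itemize}
\item a vector-spinor $K^a_\alpha$ with values in $U$, with the same reality property as $\bOm^a_\alpha$;
\item a real scalar $\sigma$ with values in $U_0$.
\end{itemize}
The cubes of the linear forms $\rho$ on $U$ with $\rho(u)\neq0$ span all cubic forms, because these $\rho$ fill an open set. We may therefore choose a finite decomposition
\begin{equation}\label{waring}
f(x,x,x)=\sum_Jc_J\,\rho_J(x)^3\quad\text{for }x\in U~,\qquad\rho_J(u)=1~.
\end{equation}
Any such choice will do. Let $\Gamma_J$ be the Yang-Mills multiplet with spinor connection $\bOm^a_\alpha+\rho_J(K^a_\alpha)$, its gauge group being identified with the Lorentz group.

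Next, define
\begin{equation}
Y=u+\sigma~,\qquad N=nY~,\qquad G(x,y)=f(N,x,y)\quad(x,y\in U)~.
\end{equation}
Note that $\ell(N)=1$. At $\sigma=0$ we have $G=G_0$, and we restrict $\sigma$ to the open set on which $G$ is nondegenerate. Introduce the $U$-valued spinors
\begin{equation}
\chi^\beta=K^{\alpha a}(\gamma_a)_\alpha{}^\beta~,\qquad\xi_\alpha=G^{-1}G_0\nabla_\alpha\sigma~,
\end{equation}
and the symmetric pairings $\pr\phi\zeta=-\frac\ri2\phi^\alpha\zeta_\alpha$ and $G\pr\phi\zeta=G_{ij}\pr{\phi^i}{\zeta^j}$. Our action is
\begin{subequations}\label{action}
\begin{align}
S&=\sum_Jc_J\,I_\CS[\Gamma_J]+I[\cL]~,\\
\cL&=-\tfrac12G\pr{K^a}{K_a}-\tfrac12G\pr\chi\chi+\tfrac14G\pr{\chi+\xi}{\chi+\xi}+2s\,g(u,N)+g(N,vY)~.\label{Lag}
\end{align}
\end{subequations}

\medskip\noindent
{\bf Theorem.} {\it For every Chern-Simons-like theory with a regular vacuum, the action \eqref{action} has the following properties.
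\begin{enumerate}
\item[{\rm(i)}] With the Goldstone fields restored, it is exactly invariant under two commuting local supersymmetries. The first shifts the Goldstino. The second leaves the Goldstone fields inert and closes off shell.

\item[{\rm(ii)}] By a local invertible change of variables, its bosonic fields in the unitary gauge become a $V$-valued one-form $a$, a $U$-valued scalar $z$, a $U$-valued vector $q^a$, and $\sigma$. In these variables
\begin{equation}\label{bosonic}
S\doteq\int L(a)+\int\Big\{\tfrac14G(z,z)-\tfrac14G(q^a,q_a)-f\big(n\sigma,\bar n\sigma,\,v+\hat t+2m\sigma\big)\Big\}\vol~,
\end{equation}
where $\hat t$ is the trace of $\hat k=a-u\omega-ve$. The equations for $z$, $q^a$ and $\sigma$ are algebraic, and for every $a$ they are solved by $z=q^a=\sigma=0$. This solution is isolated wherever a certain polynomial in $\hat t$, nonzero at $\hat t=0$, does not vanish. On it the theory reduces to \eqref{L}.

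\item[{\rm(iii)}] The vacuum \eqref{vac} is a solution with unbroken $\cN=1$ supersymmetry.

\item[{\rm(iv)}] Consider a linearised solution about the vacuum that vanishes on some open set. Locally and up to gauge transformations, it is determined by two $U_0$-valued fields, a symmetric traceless $k_{ab}$ and a $\gamma$-traceless $K_a$, which obey
\begin{equation}\label{spec}
\varepsilon_a{}^{cd}D_ck_{db}+\cM_0k_{ab}=0~,\qquad
\big(\gamma^bD_b+\cM_0+\tfrac12m\big)K_a=0~.
\end{equation}
Every solution with $k_{ab}\neq0$ has a superpartner with $K_a\neq0$.
\end{enumerate}}

The support condition in (iv) is met by localised disturbances. The proof uses it only to discard a finite-dimensional space of covariantly constant spinors.

\subsection{The two supersymmetries}\label{s33}

Since $K^a_\alpha$ is a tensor, each $\Gamma_J$ transforms as a connection under the local Lorentz group. Every term in \eqref{action} is therefore invariant under the supergravity gauge group. In Wess-Zumino gauge we obtain a component action with a local supersymmetry that closes off shell. Its transformation laws are those of unconstrained superfields coupled to supergravity, and they do not depend on the couplings in \eqref{L}.

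The bosonic components $k_b{}^a$ and $H^a$ of $K^a_\alpha$ are defined by
\begin{equation}\label{kH}
-\ri\nabla_\alpha K^{\beta a}=k_b{}^a(\gamma^b)_\alpha{}^\beta+H^a\delta_\alpha{}^\beta~.
\end{equation}
We trade the one-form $k^a=e^bk_b{}^a$ for the $U$-valued one-form
\begin{equation}\label{A}
A=u(\omega+se)+k~.
\end{equation}
Then $\Omega:=\ell(vA)$ is a Lorentz connection which is independent of $e$ and $\psi$. We use it in \eqref{comp}, and replace $e\to E$ and $\psi\to\Psi$ in the component action, keeping $A$ and all other fields fixed.

The result depends on $e$, $\psi$, $X$ and $\Theta$ only through $E$ and $\Psi$. It is thus invariant under local translations and the first supersymmetry, with all other fields inert.

Under the second supersymmetry, we let $E$, $\Psi$, $A$ and the other component fields transform as in Wess-Zumino gauge, and we set $\delta X=\delta\Theta=0$. By \eqref{comp} this is realised on the elementary fields as
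\begin{equation}
\delta\psi=\delta\Psi-(\delta\cD)\Theta~,\qquad
\delta e^{\alpha\beta}=\delta E^{\alpha\beta}-(\delta\cD)X^{\alpha\beta}-2\ri\big((\delta\cD)\Theta+2\delta\psi\big)^{(\alpha}\Theta^{\beta)}~,
\end{equation}
where $\delta\cD$ denotes the algebraic action of $\delta\Omega$. In the variables $(E,\Psi,A,\dots;X,\Theta)$ the first supersymmetry acts only on $(X,\Theta)$ and the second only on the other fields, so they commute. This proves (i). No torsion constraint has to be imposed on $\Omega$, in contrast with section 4 of \cite{KS}.

\subsection{The bosonic sector}

We now derive \eqref{bosonic}. Denote
\begin{equation}
t=k_a{}^a~,\qquad b^c=\varepsilon^{abc}k_{ab}~,\qquad\Pi=G(t,t)-G(k_{ab},k^{ba})~.
\end{equation}

Consider first the Chern-Simons terms. The constraint $\mathcal F_{\alpha\beta}=0$ gives
\[
(\Gamma_J-\bOm)_{\alpha\beta}=-\ri\nabla_{(\alpha}\rho_J(K_{\beta)})+O(K_\alpha K_\beta)~.
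\]
Hence $\Gamma_J\doteq\rho_J(A)$, by \eqref{geom}, \eqref{kH} and \eqref{A}. Equations \eqref{unit} and \eqref{waring} imply that $g=\sum_Jc_J\rho_J^2$ on $U$. Therefore
\begin{equation}\label{step1}
\sum_Jc_JI_\CS[\Gamma_J]\doteq\int L(A)~.
\end{equation}

Next we reduce $I[\cL]$. Define the $U$-valued fields
\begin{equation}
\eta=G^{-1}G_0\sigma_F~,\quad\zeta_a=G^{-1}G_0\partial_a\sigma~,\quad q_a=H_a+\zeta_a-b_a~,\quad P=\sigma_F+sY~.
\end{equation}
By \eqref{bil}, the first three terms of \eqref{Lag} contribute to the integrand of \eqref{dens} the amount
\begin{align}
&-\tfrac12\Pi+G(H^a,b_a)+\tfrac14G(t+\eta,t+\eta)-\tfrac14G(b^a+H^a+\zeta^a,\,b_a+H_a+\zeta_a)\nonumber\\
&\qquad=-\tfrac12\Pi-g(\partial_aN,b^a)-\tfrac14G(q^a,q_a)+\tfrac14G(t+\eta,t+\eta)~,\label{step2}
\end{align}
where we used $G(\zeta_a,x)=g(\partial_aN,x)$. For the last two terms of \eqref{Lag} we use \eqref{geom} together with
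\[
g(u,N)=G(u,u)~,\qquad g(u,n\sigma_F)=G(u,\eta)~,\qquad g(nY,v\sigma_F)=g(n\sigma_F,vY)~.
\]
Their contribution is
\begin{equation}\label{step3}
(r+s^2)\,G(u,u)+2s\,G(u,\eta)+2g(nP,vY)~.
\end{equation}

The key step is to identify the field of the Chern-Simons-like theory with the $\sigma$-dependent combination
\begin{equation}\label{a}
a=A+Ne~,\qquad\ell(a)=e~.
\end{equation}
Write $A=u\omega+k'$, where $k'=k+su\,e$ has trace $t'=t+3su$. Using $De=0$, $e\cdot e=0$ and \eqref{unit}, we find, up to an exact form,
\begin{align}
L(a)-L(A)={}&g(u,N)\,e\cdot R+e\cdot g(N,Dk')+\tfrac12G_{ij}\,e\cdot(k'^i\times k'^j)\nonumber\\
&+\tfrac12f(N,N,k')\cdot(e\times e)+\tfrac16f(N,N,N)\,e\cdot(e\times e)~.
\end{align}
After integrating the second term by parts and applying \eqref{ids}, this becomes
\begin{equation}\label{step4}
\Big\{(r-3s^2)G(u,u)-g(\partial_aN,b^a)-\tfrac12\Pi-2s\,G(u,t)-f(N,N,t'+N)\Big\}\vol~.
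\end{equation}
Now add \eqref{step2} and \eqref{step3}, and subtract \eqref{step4}. The curvature, the term $\Pi$ and the term $g(\partial_aN,b^a)$ all cancel. Together with \eqref{step1} this gives
\begin{subequations}
\begin{align}
S&\doteq\int L(a)+\int\Big\{\mathcal W-\tfrac14G(q^a,q_a)\Big\}\vol~,\\
\mathcal W&=\tfrac14G(Z,Z)+2g(nP,vY)+f(N,N,t'+N)~,\qquad Z=t+\eta+4su~.
\end{align}
\end{subequations}

It remains to simplify $\mathcal W$. For $x\in U$ we have $G(u,x)=G_0(Y,x)$, and hence
\begin{equation}\label{ZP}
G(Z-t',x)=G_0(P,x)~.
\end{equation}
Write $vY=\bar n+w$ with $w=v\sigma-mu\in U$. Since $g(nP,\bar n)=g(P,n\bar n)=0$, eq.~\eqref{ZP} gives $g(nP,vY)=G(Z-t',w)$. We complete the square by setting $z=Z+4w$:
\begin{align}
\mathcal W&=\tfrac14G(z,z)-4f(N,w,w)-2f(N,w,t')+f(N,N,t'+N)\nonumber\\
&=\tfrac14G(z,z)+f\big(N,\;N-2w,\;t'+N+2w\big)~.
\end{align}
Eq.~\eqref{a} implies $\hat t=t'-3mu+3n\sigma$. The three arguments of $f$ are therefore
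\begin{equation}
N=n+n\sigma~,\qquad N-2w=\bar n-\bar n\sigma~,\qquad t'+N+2w=v+\hat t+2m\sigma~.
\end{equation}
Finally, $n\bar n=0$ and $\bar n(n\sigma)=n(\bar n\sigma)$, so that
\begin{equation}
(n+n\sigma)(\bar n-\bar n\sigma)=-(n\sigma)(\bar n\sigma)~.
\end{equation}
The terms of order zero and one in $\sigma$ have dropped out, and we arrive at \eqref{bosonic}.

The change of variables $(e,s,k,H,\sigma,\sigma_F)\to(a,z,q,\sigma)$ has a local inverse. One successively recovers
\begin{gather}
e=\ell(a)~,\qquad A=a-Ne~,\qquad k'=A-u\omega~,\qquad P=G_0^{-1}G(z-4w-t')~,\nonumber\\
s=\ell(vP)~,\qquad\sigma_F=P-sY~,\qquad k=k'-su\,e~,\qquad H=q+b-\zeta~.\label{inverse}
\end{gather}

The second integrand in \eqref{bosonic} contains no derivatives of $z$, $q^a$ or $\sigma$, and is at least quadratic in these fields. It is thus stationary, with value zero, at $z=q^a=\sigma=0$ for every $a$. Its Hessian there is block diagonal. The blocks are multiples of $G_0$ and of the quadratic form $f(n\sigma,\bar n\sigma,v+\hat t\,)$. The determinant of the latter is a polynomial in $\hat t$, and it equals $\det Q_0\neq0$ at $\hat t=0$. This proves (ii).

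\subsection{The vacuum and its spectrum}

By (ii), the configuration \eqref{vac} with $z=q^a=\sigma=0$ and vanishing fermions solves all the field equations. For it, \eqref{inverse} gives $s=m$ and $k=H=\sigma_F=0$. In terms of superfields this solution is
\begin{equation}\label{svac}
K^a_\alpha=0~,\qquad\sigma=0~,\qquad s=m~,\qquad C_{\alpha\beta\gamma}=0~.
\end{equation}
It is $\cN=1$ AdS or Minkowski superspace with vanishing matter superfields, and so it is invariant under the full isometry supergroup. This proves (iii). For $m\neq0$, the two signs of $m$ lead to $(1,0)$ and $(0,1)$ supersymmetry.

To prove (iv), we begin with the linearised bosonic equations. They are $z=q^a=\sigma=0$ and
\begin{equation}\label{lin}
u\,\cR+D\hat k+e\times\cM\hat k=0~,\qquad\cR:=R+\tfrac12m^2e\times e~,
\end{equation}
where $\hat k$ is $U$-valued. Applying $\ell$ gives $e\times\ell(\cM\hat k)=0$, so $\hat k$ takes values in $U_0$. By \eqref{M0} the equation then splits into
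\begin{equation}\label{split}
D\hat k+e\times\cM_0\hat k=0~,\qquad\cR+e\times\ell(\cM^2\hat k)=0~.
\end{equation}
Now apply $D$ to \eqref{lin}, and use $D\cR=0$, $e\times\cR=0$ and $e\times(e\times\hat k)=\frac12(e\times e)\times\hat k$. The result is
\begin{equation}
(e\times e)\times(\cM^2-m^2)\hat k=0~,
\end{equation}
which says that $\cM^2-m^2$ annihilates $\hat k_{[ab]}$. By \eqref{regular}, $\hat k_{ab}$ is symmetric. It follows that $e\cdot D\hat k=-\rd(e\cdot\hat k)=0$, and the first equation in \eqref{split} gives $\cM_0\hat t=0$. Then $\cM\hat t$ is proportional to $u$, and \eqref{regular} forces $\hat t=0$. From \eqref{inverse} we conclude that $k=\hat k$ and
\begin{equation}\label{zero}
\sigma=0~,\qquad s=m~,\qquad t=0~,\qquad b^a=H^a=0~.
\end{equation}
The first equation in \eqref{split} is now the first equation in \eqref{spec}, whose antisymmetric part is $D^ak_{ab}=0$.

All these relations hold between superfields. Indeed, let $T$ be a tensor superfield that vanishes in the background \eqref{svac}, and whose lowest component vanishes on every linearised solution. The background supersymmetry maps solutions to solutions, and its parameter is arbitrary at any given point. Hence the lowest component of $\nabla_\alpha T$ also vanishes on every solution, and repeating the argument gives $T=0$.

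We turn to the fermions. If a linearised superfield is annihilated by $\nabla_\alpha$, then it is covariantly constant by \eqref{alg}. It therefore vanishes everywhere if it vanishes on an open set. We apply this observation three times.

First, \eqref{mats} and \eqref{zero} give $\nabla_\alpha\chi_\beta=0$. Thus $\chi=0$, and $K_a$ is $\gamma$-traceless.

Second, the background relation $\nabla_bV_c=D_bV_c+m\,\varepsilon_{cbd}V^d$ turns the bosonic equations into
\begin{equation}
\nabla^bk_{ba}=0~,\qquad\varepsilon^{dbc}\nabla_bk_{ca}=(3m-\cM_0)\,k^d{}_a~.
\end{equation}
Let $\cO^{\beta a}=(\nabla_bK^{\gamma a})(\gamma^b)_\gamma{}^\beta$. By \eqref{alg} and \eqref{kH}, the matrix $-\ri\nabla_\alpha\cO^{\beta a}$ equals
\begin{equation}
\nabla_bk_c{}^a\,\gamma^c\gamma^b-m\,k_c{}^a\,\gamma_b\gamma^c\gamma^b=(\cM_0-2m)\,k_c{}^a\gamma^c~.
\end{equation}
Hence $\cO^a=(\cM_0-2m)K^a$. Lowering the spinor index, we get $(\gamma^b\nabla_b+\cM_0-2m)K_a=0$. On a $\gamma$-traceless vector-spinor $\gamma^b\nabla_b=\gamma^bD_b+\frac32m+m$, where the last two terms come from the spinor and the vector index. This gives the second equation in \eqref{spec}.

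Third, by \eqref{split} the traceless Ricci tensor is a multiple of $\ell(\cM^2k_{ab})$. Since $s$ is constant, the same is true of $\nabla_\alpha C_{\beta\gamma\delta}$. Hence $C_{\alpha\beta\gamma}$ is a fixed multiple of $(\gamma_a)_{(\alpha\beta}\,\ell(\cM^2K^a_{\gamma)})$.

If the component fields $k_{ab}$ and $K_a$ vanish, then so does the superfield $K^a_\alpha$, because $H^a=0$ and \eqref{alg} express its top component through $K_a$ and its derivatives. All of \eqref{svac} then holds, and the solution is locally pure gauge. Finally, \eqref{kH} shows that the supersymmetry variation of a solution with $k_{ab}\neq0$ has $K^a\propto k_b{}^a\,\epsilon\gamma^b$, which is nonzero for a suitable Killing spinor $\epsilon$. This completes the proof of the theorem.

\section{Massive supergravity theories}\label{s4}

In this section $\varpi$ and $\varpi_i$ denote independent Lorentz connections.

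\subsection{Topologically massive supergravity}

As a check, we recover the theory considered in \cite{KS}. The first-order Lagrangian of TMG is
\begin{equation}
L=e\cdot R(\varpi)+h\cdot D(\varpi)e+\kappa L_\CS(\varpi)+\tfrac16m^2\,e\cdot(e\times e)~,\qquad\kappa\neq0~.
\end{equation}
Let $(x_0,x_1,x_2)$ be the flavour components along $(e,\varpi,h)$, and take $\ell(x)=x_0$. Then $u=(0,1,0)$ and $v=(1,0,\frac12\kappa m^2)$. The space $U_0$ is spanned by $j=(0,0,1)$, and
\begin{equation}
\cM j=(u-j)/\kappa~,\qquad Q_0(j,j)=-1/\kappa^2~.
\end{equation}
The vacuum is thus regular for all $\kappa$ and $m$, including the chiral points $\kappa m=\pm1$. With $\Phi=\kappa N_1$ one finds
\begin{gather}
G(x,x)=(1+\Phi)x_1^2+2x_1x_2~,\qquad\xi=(0,0,\nabla\Phi)~,\nonumber\\
g(u,N)=1+\Phi~,\qquad g(N,vY)=\Phi^2/\kappa-m~.
\end{gather}
The superfield $K_2$ enters only through $\pr{K_1^a}{K_{2a}}+\frac12\pr{\chi_1}{\chi_2}$. This pairing is nondegenerate (see appendix \ref{appB}), so $K_2$ is a Lagrange multiplier that sets $K_1=0$. The equation for $\Phi$ then gives $\Phi=-\kappa s$, and we are left with
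\begin{equation}
S=\kappa\big(I_\CS[\bOm]-I[s^2]\big)+I[2s-m]\doteq\int\Big\{\kappa L_\CS(\omega)+(r+s^2-2ms)\vol\Big\}~.
\end{equation}
This is the known off-shell form of cosmological topologically massive supergravity \cite{ABRHST,KT}.

\subsection{Minimal massive supergravity}

We take MMG in the form given in \cite{DGRS1}, with rescaled couplings:
\begin{equation}
L=e\cdot R(\varpi_1)+\tfrac16\lambda\,e\cdot(e\times e)+\tfrac12\tau\,e\cdot D(\varpi_2)e+\kappa L_\CS(\varpi_2)~,\qquad\kappa\tau\neq0~.
\end{equation}
With flavour components along $(e,\varpi_1,\varpi_2)$ and $\ell(x)=x_0$, we have $u=(0,1,1)$. The vacua are
\begin{equation}
v=(1,0,\beta)~,\qquad m^2=\lambda+2\tau\beta=\beta^2+\tau/\kappa~.
\end{equation}
Again $U_0$ is spanned by $j=(0,0,1)$, and now
\begin{equation}
\cM j=\tau u+(\beta-\tau)j~,\qquad Q_0(j,j)=\tau(\tau-\beta)~.
\end{equation}
Every AdS or Minkowski vacuum is therefore regular, except at the merger point $\beta=\tau$ where the two vacua coincide.

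Put $\sigma=(\Phi-1)j$ and $\nu=\kappa(\beta-m)\neq0$. Then $G=\mathrm{diag}(1,\nu\Phi)$ and $\xi=(0,0,\nabla\ln\Phi)$. The superfield $K_1$ decouples and vanishes by its algebraic equation. Writing $K$ for $K_2$, we obtain
\begin{subequations}\label{MMSG}
\begin{align}
S_{\rm MMSG}&=\kappa\,I_\CS[\bOm+K]+I[\cL]~,\\
\cL&=-\tfrac12\nu\Phi\Big(\pr{K^a}{K_a}+\pr\chi\chi-\tfrac12\pr{\chi+\nabla\ln\Phi}{\chi+\nabla\ln\Phi}\Big)\nonumber\\
&\quad+2s(1+\nu\Phi)+\nu\beta\Phi^2+2\tau\Phi-\tau-m~.
\end{align}
\end{subequations}
This is a supersymmetric extension of MMG which is off shell and complete to all orders in the fermions. The choices of $\beta$ and of the sign of $m$ give up to four extensions of a given bosonic model, in agreement with the counting in \cite{DGRS1,DGRS2}.

\subsection{Zwei-dreibein supergravity and further models}

Zwei-dreibein gravity \cite{ZDG} is of the form
\begin{equation}
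L=\sum_{i=1}^2\alpha_i\,e_i\cdot R(\varpi_i)+\tfrac16\sum_{i,j,k}p_{ijk}\,e_i\cdot(e_j\times e_k)~,\qquad\alpha_1\alpha_2\neq0~.
\end{equation}
Normalise the dreibeins so that $e_1=e_2$ in the vacuum, and put $p_{ij}=\sum_kp_{ijk}$. The vacuum condition is $\sum_jp_{ij}=m^2\alpha_i$. In components $(x_i;y_i)$ along $(e_i;\varpi_i)$, the mass operator is
\begin{equation}
\cM(x_i;y_i)=\Big(y_i\,;\ \alpha_i^{-1}\sum_jp_{ij}x_j\Big)~.
\end{equation}
Its eigenvalues are $\pm m$ and $\pm\mu$, where
\begin{equation}
\mu^2-m^2=-p_{12}\big(\alpha_1^{-1}+\alpha_2^{-1}\big)~.
\end{equation}
By \eqref{suff}, the theorem applies whenever this Fierz-Pauli mass squared differs from $0$ and $-m^2$. This covers the vacua of \cite{ZDG} that combine non-tachyonic positive-energy massive gravitons with a positive central charge. Each of them is a supersymmetric vacuum of a zwei-dreibein supergravity.

In the same way, the theorem supersymmetrises the Hietarinta/Maxwell gravity of \cite{CDS}, taken in its unitary gauge, around any AdS or Minkowski vacuum obeying \eqref{suff}. The same holds for exotic massive gravity \cite{EMG}, the extended massive gravities of \cite{ABM}, and the third-way extensions of TMG and general massive gravity \cite{DGRS2,CDHR}.

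Since the second supersymmetry is off shell, any locally supersymmetric matter action can be added to \eqref{action} without changing the transformation laws. For example, a sigma model with target metric $h_{ij}$ contributes
\begin{equation}
I\big[h_{ij}(\varphi)\pr{\nabla\varphi^i}{\nabla\varphi^j}\big]\doteq\int h_{ij}\big(\varphi^i_F\varphi^j_F-\partial^a\varphi^i\partial_a\varphi^j\big)\vol~.
\end{equation}
This does not involve $z$, $q^a$ or $\sigma$. After the auxiliary fields are eliminated, the bosonic sector is precisely \eqref{L} with scalars minimally coupled to the dreibein $\ell(a)$.

\section{Conclusion}

The property established in \cite{KS} for topologically massive supergravity holds throughout the Chern-Simons-like family. Given a regular AdS or Minkowski vacuum, the data $(g,f,v)$ provide a Volkov-Soroka action with a second local supersymmetry, and this supersymmetry is off shell. The construction rests on the shift \eqref{a} and the relation $n\bar n=0$, which together remove all terms linear in the auxiliary fields at the full nonlinear level.

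Several questions are not settled here. The auxiliary potential in \eqref{bosonic} may have other stationary points with $\sigma\neq0$. They would describe additional branches of solutions, which we have not studied. On the branch $\sigma=0$ the bosonic dynamics is exactly that of \eqref{L}, but we have determined the fermionic modes only around the vacuum, and a canonical analysis on general backgrounds remains to be done. We have not compared the fermionic terms of \eqref{MMSG} with those of \cite{DGRS2}. Finally, it would be interesting to treat vacua with partially massless modes, which violate \eqref{regular}, and to find an $\cN=2$ analogue of \eqref{action}.

\appendix

\section{Notation and conventions}\label{appA}

Our spinor conventions are those of \cite{KS,KLT}. The metric is $\eta_{ab}=\mathrm{diag}(-1,1,1)$, and $\varepsilon^{012}=1$. Spinor indices are moved by $\psi_\alpha=\varepsilon_{\alpha\beta}\psi^\beta$ and $\psi^\alpha=\varepsilon^{\alpha\beta}\psi_\beta$, with $\varepsilon^{12}=-\varepsilon_{12}=1$. We write $V_{\alpha\beta}=V^a(\gamma_a)_{\alpha\beta}$. The matrices $\gamma_a=((\gamma_a)_\alpha{}^\beta)$ obey
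\begin{equation}
\gamma_a\gamma_b=\eta_{ab}+\varepsilon_{abc}\gamma^c~,\qquad\gamma_b\gamma_a\gamma^b=-\gamma_a~,\qquad\psi^\beta(\gamma_a)_{\beta\alpha}=-(\gamma_a)_\alpha{}^\beta\psi_\beta~.
\end{equation}

Wedge products are implicit, and $\rd$ acts from the left. For Lorentz vectors, $A\cdot B=A^aB_a$ and $(A\times B)^a=\varepsilon^{abc}A_bB_c$. The covariant derivatives and the curvature are
\begin{equation}
DV=\rd V+\omega\times V~,\qquad D\psi=\rd\psi+\tfrac12\omega^a\gamma_a\psi~,\qquad R=\rd\omega+\tfrac12\omega\times\omega~.
\end{equation}
The volume form is defined by $e^ae^be^c=\varepsilon^{abc}\vol$, and the scalar $r$ in \eqref{geom} is $-\frac12$ times the scalar curvature. For a one-form $k^a=e^bk_b{}^a$ and a function $\phi$,
\begin{align}
e\cdot(k\times k)&=-(t^2-k_{ab}k^{ba})\,\vol~, & k\cdot(e\times e)&=-2t\,\vol~,\nonumber\\
\rd\phi\;e\cdot k&=-b^a\partial_a\phi\,\vol~, & e\cdot(e\times e)&=-6\,\vol~.\label{ids}
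\end{align}
We also use $k_{ab}k^{ab}=k_{ab}k^{ba}-b^ab_a$, and the fact that the map $k\mapsto e\times k$ is injective.

\section{Component reduction of spinor bilinears}\label{appB}

To a spinor superfield $\phi$ associate the matrix $[\phi]_\alpha{}^\beta=-\ri\nabla_\alpha\phi^\beta$, and expand it as $[\phi]=\phi_\circ+\phi_a\gamma^a$. Moving both indices gives $\nabla^\beta\phi_\alpha=-\ri(\phi_\circ-\phi_a\gamma^a)_\alpha{}^\beta$. For two spinor superfields we therefore have
\begin{equation}
\nabla^\beta\nabla_\beta(\phi^\alpha\phi'_\alpha)\doteq2\,\nabla_\beta\phi^\alpha\,\nabla^\beta\phi'_\alpha=4(\phi_\circ\phi'_\circ-\phi^a\phi'_a)~,
\end{equation}
so that
\begin{equation}\label{rule}
\pr\phi{\phi'}\doteq0~,\qquad\pr\phi{\phi'}_F\doteq\phi_\circ\phi'_\circ-\phi^a\phi'_a~.
\end{equation}
A bosonic coefficient such as $G_{ij}(\sigma)$ simply multiplies this result, since any term in which a spinor derivative acts on it contains a fermion.

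From \eqref{alg} we get $[\nabla\Phi]=\Phi_F+\gamma^a\nabla_a\Phi$. Together with \eqref{kH}, this gives
\begin{equation}\label{mats}
[K^a]=H^a+k_b{}^a\gamma^b~,\qquad[\chi]=[K^a]\gamma_a=t+(b_a+H_a)\gamma^a~,\qquad[\xi]\doteq\eta+\zeta_a\gamma^a~.
\end{equation}
Suppressing the contraction of flavour indices with $G$, we obtain from \eqref{rule}
\begin{subequations}\label{bil}
\begin{align}
\big(\pr{K^a}{K_a}+\pr\chi\chi\big)_F&\doteq H^aH_a-k_{ab}k^{ab}+t^2-(b+H)^a(b+H)_a\nonumber\\
&=t^2-k_{ab}k^{ba}-2H^ab_a~,\\
\pr{\chi+\xi}{\chi+\xi}_F&\doteq(t+\eta)^2-(b+H+\zeta)^a(b+H+\zeta)_a~.
\end{align}
\end{subequations}

Finally, decompose $K^a=\tilde K^a+\frac13\chi\gamma^a$, where $\tilde K^a$ is $\gamma$-traceless. Then
\begin{equation}
\pr{K^a}{K'_a}+\tfrac12\pr\chi{\chi'}=\pr{\tilde K^a}{\tilde K'_a}+\tfrac16\pr\chi{\chi'}~,
\end{equation}
which shows that this pairing is nondegenerate, as used in section \ref{s4}.

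\end{document}
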